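# Gaussian chaos bounds for polynomials of weakly dependent random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded random fields on $\mathbb Z^d$ under a projective assumption: conditioning on the field at distance $r$ changes the mean of a product of at most $k$ of its elements by $O(r^{-\alpha})$. When $\alpha$ exceeds an explicit threshold, polynomials of degree $k$ in the field are dominated in convex order by Gaussian chaos. Below the threshold, even the corresponding variance bound can fail. In particular, the Hanson–Wright and Latała inequalities hold as for independent variables, without logarithmic loss. The threshold is $d/2$ for sums, and $d/2$ times the golden ratio for quadratic forms. From degree three on, it depends on whether the conditioning is one-sided or two-sided. We assume no stationarity, Markov property or commutation of filtrations.

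## 1. Introduction

Let $(X_t)_{t\in\mathbb Z^d}$ be a real random field with $|X_t|\le 1$, let $V\subset\mathbb Z^d$ be finite, and let $f$ be a polynomial of degree at most $k$ in $X=(X_t)_{t\in V}$. We ask how fast dependence must decay for $f(X)$ to concentrate as it would for independent variables.

For a tuple $\mathbf t=(t^1,\dots,t^m)$ of sites, not necessarily distinct, put $X_{\mathbf t}=X_{t^1}\cdots X_{t^m}$. For an integer $r\ge1$, define

$$\mathcal M_{\mathbf t,r}=\sigma\big(X_u:\ u_i\le \min_l t^l_i-r\text{ for some } i\big),\qquad 
\mathcal M'_{\mathbf t,r}=\sigma\big(X_u:\ \|u-t^l\|_\infty\ge r\text{ for all } l\big).$$

**Assumption $\mathrm{WD}_k(\alpha)$.** There is a constant $K$ such that, for all tuples of length at most $k$ and all $r\geq1$,

$$\big\|\mathbb E[X_{\mathbf t}\mid\mathcal M_{\mathbf t,r}]-\mathbb EX_{\mathbf t}\big\|_\infty\le Kr^{-\alpha}.\tag{1}$$

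The two-sided assumption $\mathrm{WD}'_k(\alpha)$ is (1) with $\mathcal M'_{\mathbf t,r}$ in place of $\mathcal M_{\mathbf t,r}$.

**Remark 1.** Assumption $\mathrm{WD}_1(\alpha)$ is the polynomial case of the condition $\mathrm{WD}(\infty)$ of Blanchard, Carpentier and Zadorozhnyi (2023). Coefficients involving several sites are standard; see Dedecker et al. (2007). Since $\mathcal M_{\mathbf t,r}\subset\mathcal M'_{\mathbf t,r}$, the two-sided assumption is the stronger one. It holds whenever the uniform mixing coefficient between $k$ sites and an arbitrary set at distance $r$ is $O(r^{-\alpha})$ (Doukhan, 1994).

Blanchard, Carpentier and Zadorozhnyi proved that the sum over a cube obeys the Hoeffding bound of the independent case when $\alpha>d/2$. Many statistics of interest are not sums, however: covariance and spectral estimators, quadratic test statistics and pattern counts are polynomials. For independent variables their deviations are governed by the inequalities of Hanson and Wright (1971) and Latała (2006).

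We determine, for every degree and for both assumptions, the exponent at which these inequalities set in. Above it we prove a comparison with Gaussian chaos for all convex functionals. It therefore also covers suprema of polynomials and polynomials with matrix or Banach space coefficients.

Section 2 states the results and Section 3 relates them to earlier work. The comparison is proved in Section 4, and its optimality in Section 5.

## 2. Main results

We write $[k]=\{1,\dots,k\}$, and $\langle\cdot,\cdot\rangle$, $|\cdot|_2$ for the Euclidean product and norm of tensors. Let $G^1,G^2,\dots$ be independent standard Gaussian vectors in $\mathbb R^V$, and put $\mathbf G_I=\bigotimes_{i\in I}G^i$. The *Wick tensors* of $X$ are the symmetric tensors $W^{(m)}\in\mathbb R^{V^m}$ defined by

$$\frac{e^{\langle h,X\rangle}}{\mathbb Ee^{\langle h,X\rangle}}=\sum_{m\ge0}\frac1{m!}\langle W^{(m)},h^{\otimes m}\rangle\tag{2}$$

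(see Giraitis and Surgailis, 1986). They are centered for $m\ge1$. We have $W^{(1)}=X-\mathbb EX$, and $W^{(2)}=XX^\top-\mathbb EXX^\top$ for a centered field.

For $\gamma>0$, set $F_\gamma(n)=(1+1/\gamma)^{n-1}$, and define $F'_\gamma(1)=1$ and

$$F'_\gamma(n)=\max_{1\le s\le n/2}\Big\{F'_\gamma(n-s)+F'_\gamma(s)-1+\frac{F'_\gamma(s)}{\gamma}\Big\}.\tag{3}$$

Both functions are strictly increasing in $n$, and continuous and nonincreasing in $\gamma$. Let $\gamma_k$ and $\gamma_k'$ be the unique solutions of $\gamma=F_\gamma(k)$ and $\gamma=F'_\gamma(k)$. They increase with $k$.

| $k$ | 1 | 2 | 3 | 4 | $k\to\infty$ |
|---|---|---|---|---|---|
| $\gamma_k$ | $1$ | $(1+\sqrt5)/2$ | $\approx2.148$ | $\approx2.630$ | $\sim k/\log k$ |
| $\gamma'_k$ | $1$ | $(1+\sqrt5)/2$ | $2$ | $1+\sqrt2$ | $\sim\sqrt k$ |

The last entry follows from $n-1\le\gamma(F'_\gamma(n)-1)\le (n-1)n^{c}$, where $2^c=1+1/\gamma$; both bounds follow from (3) by induction.

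**Theorem 1.** *Assume either $\mathrm{WD}_k(\alpha)$ with $\alpha>\gamma_kd/2$, or $\mathrm{WD}'_k(\alpha)$ with $\alpha>\gamma'_kd/2$. There is $C=C(d,k,\alpha,K)$ such that, for every finite $V$ and every convex function $\Phi:\mathbb R^{V^k}\to\mathbb R$,*

$$\mathbb E\,\Phi\big(W^{(k)}\big)\le\mathbb E\,\Phi\big(C\,G^1\otimes\dots\otimes G^k\big).$$

To state the consequences, let $a\in\mathbb R^{V^m}$ and let $\mathcal P$ be a partition of $[m]$. Denote by $\|a\|_{\mathcal P}$ the supremum of $\langle a,\bigotimes_{I\in\mathcal P}x_I\rangle$ over unit vectors $x_I\in\mathbb R^{V^I}$.

**Corollary 2.** *Under the assumptions of Theorem 1, the following hold with constants depending only on $d,k,\alpha,K$.*

*(i) If $f$ is a polynomial of degree at most $k$ with values in a normed space $E$, then for $p\ge1$,*

$$\|f(X)-\mathbb Ef(X)\|_{L^p(E)}\le C\sum_{m=1}^k\big\|\langle\mathbb E\nabla^mf(X),\mathbf G_{[m]}\rangle\big\|_{L^p(E)}.$$

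*(ii) If $f$ is real-valued, then for $x>0$,*

$$\mathbb P\big(|f(X)-\mathbb Ef(X)|\ge x\big)\le2\exp\Big(-c\min_{1\le m\le k}\min_{\mathcal P}\Big(\frac{x}{\|\mathbb E\nabla^mf(X)\|_{\mathcal P}}\Big)^{2/|\mathcal P|}\Big).$$

*(iii) In particular, a centered field satisfying $\mathrm{WD}_2(\alpha)$ with $\alpha>\frac{1+\sqrt5}4\,d$ obeys the Hanson–Wright inequality: for every matrix $A$,*

$$\mathbb P\big(|X^\top AX-\mathbb EX^\top AX|\ge x\big)\le2\exp\Big(-c\min\Big(\frac{x^2}{\|A\|_{\rm HS}^2},\frac x{\|A\|_{\rm op}}\Big)\Big).$$

**Proof.** Multiply (2) by $\mathbb Ee^{\langle h,X\rangle}$ and compare coefficients. This gives $f(X)=\sum_m\langle\mathbb E\nabla^mf(X),W^{(m)}\rangle/m!$ for monomials, hence for all polynomials. Theorem 1 applies in every degree $m\le k$, which proves (i).

Latała (2006, Theorem 1) proved that $\|\langle a,\mathbf G_{[m]}\rangle\|_p\le C_m\sum_{\mathcal P}p^{|\mathcal P|/2}\|a\|_{\mathcal P}$ for $p\ge2$. With Markov's inequality this gives (ii). Part (iii) is the case $f(x)=x^\top Ax$. ∎

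Theorem 1 implies $\mathbb E\langle a,W^{(k)}\rangle^2\le C^2|a|_2^2$. This weaker bound already requires the stated exponents.

**Theorem 3.** *Let $d,k\ge1$ and $0<\alpha<\gamma_kd/2$. There is a field of random signs which satisfies $\mathrm{WD}_m(\alpha)$ for every $m$, and for which*

$$\sup_{a\ne0}\ \mathbb E\langle a,W^{(k)}\rangle^2/|a|_2^2=\infty,$$

*where $a$ ranges over finitely supported tensors. If $\alpha<\gamma'_kd/2$, the field can be chosen to satisfy $\mathrm{WD}'_m(\alpha)$ for every $m$.*

**Remark 2.** Each counterexample is a single field, which does not depend on $V$. Remark 3 gives a stationary version for $\mathrm{WD}'_k(\alpha)$, so the golden ratio is also sharp among stationary fields. We do not treat the critical exponents themselves, nor unbounded fields.

## 3. Discussion and comparison to known results

### 3.1. Sums

For $k=1$, the exponent $d/2$ appears in Peligrad, Utev and Wu (2007) when $d=1$, and in Blanchard, Carpentier and Zadorozhnyi (2023) for sums over cubes. The projective inequality of Dedecker (2001) gives the same order when $\alpha>d$. In the range $\alpha>d/2$, Theorem 1 extends these bounds to arbitrary index sets and to weights in any normed space.

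In degree one, Gaussian convex domination is equivalent to sub-Gaussianity of all linear forms (van Handel, 2025, building on work of Talagrand and of Liu). That equivalence gives no bound of the type (iii), and we do not use it.

### 3.2. Polynomials under functional inequalities

Rudelson and Vershynin (2013) proved (iii) for independent sub-Gaussian variables. Adamczak and Wolff (2015) proved (ii) for such variables, and also under logarithmic Sobolev inequalities. For dependent variables, Adamczak (2015) derived (iii) from convex concentration. Götze, Sambale and Sinulis (2019) and Adamczak, Kotowski, Polaczyk and Strzelecki (2019) treated polynomials of Ising models under Dobrushin-type conditions.

Those hypotheses concern large classes of functions, or conditional laws given all other sites. Assumption (1) concerns only products of at most $k$ variables, conditioned at a distance.

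### 3.3. Quadratic forms and U-statistics of dependent processes

Exponential inequalities for U- and V-statistics of mixing sequences are due to Borisov and Volodko (2009), Han (2018), and Shen, Han and Witten (2020). They do not cover arbitrary site-dependent coefficients. Xiao and Wu (2012) bound deviations of quadratic forms in causal functions of i.i.d. variables, and Yaskov (2015) bounds variances of quadratic forms. We know of no earlier identification of the necessary rate in any degree $k\ge2$.

As an illustration, take a centered field on a window of $N$ sites and the spectral estimator

$$\hat f(\lambda)=N^{-1}\sum_{s,t}w_{s-t}\cos\langle\lambda,s-t\rangle\, X_sX_t,$$

where $|w|\le1$ is supported on $B$ lags. Its matrix satisfies $\|A\|^2_{\rm HS}\le B/N$ and $\|A\|_{\rm op}\le B/N$. By (iii), with probability at least $1-2e^{-x}$,

$$|\hat f(\lambda)-\mathbb E\hat f(\lambda)|\le C\big(\sqrt{xB/N}+xB/N\big).$$

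This holds for every bandwidth once $\alpha>0.81\,d$. That range includes exponents for which the covariance bound given by (1) is not summable.

## 4. Proof of main result

We first outline the argument. From Blanchard, Carpentier and Zadorozhnyi (2023) we take two ideas: ordering the sites along a tree of dyadic cells, and discarding a frame around the cell boundaries at every scale. Three further difficulties arise.

- Their induction on the frame is designed for unweighted sums. We instead write the whole Wick tensor as a bounded signed combination of framed tensors. This is reminiscent of averaging over random dyadic grids (Hytönen, 2012).
- A product of variables is not a sum of martingale differences with local coefficients. We expand the generating function (2) into products of martingale differences attached to disjoint cells.
- The bias that the past induces in a cell must be small in Euclidean norm, and this determines the threshold. Informally, for pairs at distance $\rho$ in a cell of side $r$, the assumption for single sites bounds this norm by $r^{d/2}\rho^{-\alpha}$. The assumption for pairs bounds it by $(r\rho)^{d/2}r^{-\alpha}$. One of the two is small for every $\rho$ exactly when $\gamma=2\alpha/d$ satisfies $\gamma>1+1/\gamma$.

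Throughout this section, $F$ stands for $F_\gamma$ under $\mathrm{WD}_k$ and for $F'_\gamma$ under $\mathrm{WD}'_k$. Fix $\varepsilon\in(0,1)$ so small that $\gamma=2\alpha(1-\varepsilon)/d$ exceeds $\gamma_k$, respectively $\gamma_k'$. Then $F(k)<\gamma$. Constants depend only on $d,k,\alpha,K$.

### 4.1. Framed decomposition

Put $L_j=2^{\lceil\varepsilon j\rceil}$ and $\delta_j=2^j/L_j$, so that $(\delta_j)$ is nondecreasing. Fix $j_0$ with $L_{j_0}\ge2k$.

**Lemma 4.** *For every finite $V$ there are finitely many subsets $V_\omega\subset V$ and real weights $\nu_\omega$ such that*

$$\sum_\omega|\nu_\omega|\le C,\qquad\sum_\omega\nu_\omega\mathbf 1\{\mathbf t\in V_\omega^k\}=1\quad\text{for all }\mathbf t\in V^k.\tag{4}$$

*Each nonempty $V_\omega$ carries a total order $\prec$ and nested partitions into cells of levels $0,\dots,J$, with the following properties.*

*(a) Cells are intervals for $\prec$. Level 0 consists of singletons, and level $J$ of $V_\omega$ itself. A cell of level $j$ has at most $2^{dj}$ points and at most $3^d$ children.*

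*(b) If $\mathbf t$ is a tuple in a cell $Q$ of level $j\ge j_0$, then*

$$\sigma(X_u:u\in V_\omega,\ u\prec Q)\subset\mathcal M_{\mathbf t,\delta_j},\qquad\sigma(X_u:u\in V_\omega\setminus Q)\subset\mathcal M'_{\mathbf t,\delta_j}.$$

**Proof.** *Weights.* Let $L\ge2k$ and $M=\lfloor L/k\rfloor$. A uniformly random $z$-element subset of an $L$-element set misses a given set of $s\le k$ elements with probability $\prod_{a=0}^{s-1}(L-z-a)/(L-a)$. This is a polynomial in $z$ of degree at most $k$, equal to 1 at $z=0$.

Express its value at 0 by Lagrange interpolation from the nodes $1,M,2M,\dots,kM$. The weight of the node 1 is $\prod_{a=1}^k aM/(aM-1)=1+O(1/L)$, and the other weights are $O(1/L)$. We obtain a signed measure on *nonempty* subsets $Z$, of total variation $1+O(1/L)$, which gives mass 1 to $\{Z:Z\cap S=\emptyset\}$ whenever $|S|\le k$.

Choose $J\ge j_0$ so that $V$ lies in a cube of side $2^J$. For each axis $i$ and each level $j_0\le j<J$, split $\mathbb Z/2^j\mathbb Z$ into $L_j$ intervals of length $\delta_j$. Use the signed measure above for a nonempty set $Z_{i,j}$ of these intervals. Let $\nu$ be the product measure on $\omega=(Z_{i,j})$. Let $V_\omega$ consist of the $t\in V$ such that, for all $i,j$, the residue of $t_i$ modulo $2^j$ avoids the intervals in $Z_{i,j}$. Then (4) holds, because $\sum_j1/L_j<\infty$.

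*Cells.* A cut at $c$ separates $\{x<c\}$ from $\{x\ge c\}$. For $j_0\le j<J$, put level-$j$ cuts on axis $i$ at the left endpoint of the first interval of $Z_{i,j}$, repeated with period $2^j$. For $j<j_0$, put them at the multiples of $2^j$.

The cells of level $j$ are the nonempty traces on $V_\omega$ of the boxes formed by all cuts of level at least $j$. Order the children of each cell lexicographically. This defines $\prec$ and gives (a).

Let $Q$ have level $j\geq j_0$ and let $u\in V_\omega\setminus Q$. On some axis, $u$ is separated from $Q$ by a cut $c$ of level at least $j$. If $u\prec Q$, the axis can be chosen with $u$ to the left of the cut. No point of $V_\omega$ has its coordinate on that axis in $[c,c+\delta_j)$. This proves (b). ∎

**Proposition 5.** *Let $W^{(k)}_\omega$ be $W^{(k)}$ with all entries outside $V_\omega^k$ set to zero. Then $\mathbb E\Phi(W^{(k)}_\omega)\le\mathbb E\Phi(C\mathbf G_{[k]})$ for every convex $\Phi$.*

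**Proof of Theorem 1.** By (4), $W^{(k)}=\sum_\omega\nu_\omega W^{(k)}_\omega$. Put $S=\sum|\nu_\omega|$. By convexity, Proposition 5 and the symmetry of $\mathbf G_{[k]}$,

$$\mathbb E\Phi(W^{(k)})\le\sum_\omega\frac{|\nu_\omega|}S\,\mathbb E\Phi\big(\operatorname{sign}(\nu_\omega)SW_\omega^{(k)}\big)\le\mathbb E\Phi(CS\,\mathbf G_{[k]}).$$

The right side is nondecreasing in $S$, and $S$ is bounded by a constant. ∎

It remains to prove the proposition. From now on $\omega$ is fixed, and for a cell $Q$ we write $\mathcal F_Q=\sigma(X_u:u\in V_\omega,\ u\prec Q)$.

### 4.2. Conditional Gaussian domination

Let $Y\in\mathbb R^{V^I}$ be a bounded random tensor and $\mathcal G$ a $\sigma$-algebra. Denote by $[Y]_{\mathcal G}$ the least $c\ge0$ such that

$$\mathbb E[\Phi(Y)\mid\mathcal G]\le\mathbb E\Phi(c\,\mathbf G_I)\quad\text{a.s., for all even convex }\Phi.$$

It suffices to test Lipschitz $\Phi$. By separability, the exceptional null set can be chosen independently of $\Phi$. We use the convention $\mathbf G_\emptyset=1$.

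**Lemma 6.**

*(a) $[\cdot]_{\mathcal G}$ is a seminorm, and it does not increase when $\mathcal G$ is made smaller.*

*(b) For a bounded random variable $\zeta$, $\big|\mathbb E[\zeta Y\mid\mathcal G]\big|_2\le\|\zeta\|_\infty[Y]_{\mathcal G}$.*

*(c) Multiplying the entries of $Y$ by $\prod_{i\in I}g_i(t^i)$, with deterministic $|g_i|\le1$, does not increase $[Y]_{\mathcal G}$.*

*(d) If $Z\in\mathbb R^{V^{I'}}$ is any random tensor with $|Z|_2\le\eta$ a.s., then $[Y\otimes Z]_{\mathcal G}\le2^{|I'|}\eta\,[Y]_{\mathcal G}$.*

*(e) If $I\neq\emptyset$ and $\mathbb E[Y\mid\mathcal G]=0$, then $\mathbb E[\Phi(Y)\mid\mathcal G]\le\mathbb E\Phi(2[Y]_{\mathcal G}\mathbf G_I)$ for every convex $\Phi$.*

**Proof.** Part (a) follows from convexity and the tower property. For (b), take $\Phi(y)=\langle a,y\rangle^2$ and apply the Cauchy–Schwarz inequality. Part (c) is clear when the $g_i$ are signs, and follows in general by convexity.

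For (d), integrating one Gaussian vector at a time and using Jensen's inequality gives $\mathbb E|\langle a,\mathbf G_{I'}\rangle|\ge(2/\pi)^{|I'|/2}|a|_2$. The left side is the support function of the compact convex set $\{\mathbb E[\psi\,\mathbf G_{I'}]:|\psi|\le1\}$. Hence every $z$ with $|z|_2\le\eta$ equals $2^{|I'|}\eta\,\mathbb E[\psi\,\mathbf G_{I'}]$ for some $|\psi|\le1$. For even convex $\Phi$ it follows that

$$\Phi(y\otimes z)\le\mathbb E\Phi\big(2^{|I'|}\eta\,y\otimes\mathbf G_{I'}\big).$$

The right side does not depend on $z$, and it is an even convex function of $y$. This proves (d), however $Z$ depends on $Y$.

For (e), let $Y'$ be a conditionally independent copy of $Y$. Given $\mathcal G$,

$$\mathbb E\Phi(Y)\le\mathbb E\Phi(Y-Y')\le\tfrac12\mathbb E[\Phi(2Y)+\Phi(-2Y)],$$

and the last integrand is even and convex in $Y$. ∎

The next lemma combines two classical devices: decoupling by a random partition (de la Peña and Giné, 1999), and replacement of one variable at a time in a multilinear form (Kwapień and Woyczyński, 1992).

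**Lemma 7.** *Let $I=I_1\sqcup\dots\sqcup I_q$ with nonempty parts. Let $P$ range over the cells of a fixed level inside a cell $Q$. For each $P$ and $l$, let $Y_P^l\in\mathbb R^{V^{I_l}}$ vanish outside $P^{I_l}$ and be a function of the variables in $P$ or before $P$. Assume $\mathbb E[Y_P^l\mid\mathcal F_P]=0$ and $[Y^l_P]_{\mathcal F_P}\le c_l$. Then*

$$\Big[\sum_{P_1,\dots,P_q\ \rm distinct}Y^1_{P_1}\otimes\dots\otimes Y^q_{P_q}\Big]_{\mathcal F_Q}\le(2q)^qc_1\cdots c_q.$$

**Proof.** Give the cells independent uniform colours $\chi(P)\in[q]$. The sum equals $q^q\,\mathbb E_\chi T_\chi$, where $T_\chi=\bigotimes_l\sum_{\chi(P)=l}Y^l_P$.

Fix $\chi$. Each cell contributes a single tensor to $T_\chi$, and $T_\chi$ is affine in that tensor. Go through the cells from last to first. At a cell $P$ of colour $l$, the earlier tensors are $\mathcal F_P$-measurable, and the later ones have already been replaced by Gaussian tensors independent of the field. By Lemma 6(e), replacing $Y^l_P$ by $2c_l$ times the restriction of $\mathbf G_{I_l}$ to $P^{I_l}$ can only increase $\mathbb E[\Phi(T_\chi)\mid\mathcal F_Q]$. The restrictions to different cells are independent, so one tensor $\mathbf G_I$ serves for all cells.

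We end with $2^qc_1\cdots c_q\,\mathbf G_I$, multiplied entrywise by the indicator that, for each $l$, the sites indexed by $I_l$ lie in a single cell of colour $l$. The indicator that two sites $t,t'$ share a cell is $\mathbb E[g(t)g(t')]$, where $g$ assigns independent signs to cells. The whole indicator is therefore an average of products $\prod_i g_i(t^i)$ with $|g_i|\le1$. Lemma 6(c) concludes. ∎

### 4.3. Multiscale martingale decomposition

We work with formal power series $A=\sum_m\langle A^{(m)},h^{\otimes m}\rangle/m!$ in $h=(h_t)$, with symmetric tensors $A^{(m)}$. Write $A^{(I)}$ for $A^{(|I|)}$ with its slots labelled by $I$. The product rule is

$$(AB)^{(I)}=\sum_{I'\subset I}A^{(I')}\otimes B^{(I\setminus I')}.$$

Expectations are taken coefficientwise. For a set $B\subset V_\omega$ and a cell $Q$, put

$$e_B=\exp\Big(\sum_{t\in B}h_tX_t\Big),\qquad W_B=\frac{e_B}{\mathbb Ee_B},\qquad\epsilon_Q=\mathbb E[W_Q\mid\mathcal F_Q]-1,$$

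$$\Lambda_Q=\frac{e_Q}{\mathbb E[e_Q\mid\mathcal F_Q]}=\frac{W_Q}{1+\epsilon_Q}.$$

If $Q$ has children $Q_1\prec Q_2\prec\cdots$, define

$$\Delta_Q=\Lambda_Q-\prod_i\Lambda_{Q_i},$$

where the product is 1 at level 0. Since $\mathbb E[\Lambda_P\mid\mathcal F_P]=1$ for every cell $P$, successive conditioning gives $\mathbb E[\Delta_Q\mid\mathcal F_Q]=0$. The series $\epsilon_Q$ and $\Delta_Q$ have no constant term and involve only the $h_t$ with $t\in Q$. Iterating the definition of $\Delta_Q$ gives the decomposition

$$\Lambda_Q=\sum_{\mathcal A}\prod_{D\in\mathcal A}\Delta_D.\tag{5}$$

Here $\mathcal A$ ranges over all families of pairwise disjoint cells among $Q$ and its descendants, including the empty family.

Fix $0<\kappa<\frac d2\big(\gamma/F(k)-1\big)$. We prove by induction on $n\le k$ that every cell $Q$, of level $j$, satisfies

$$|\epsilon_Q^{(n)}|_2\le C2^{-\kappa j}\ \text{ a.s.},\qquad[\Lambda_Q^{(n)}]_{\mathcal F_Q}\le C.\tag{6}$$

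For $n=0$ this is trivial. Let $n\ge1$ and assume (6) in all orders $m<n$. Since $W_Q=\Lambda_Q(1+\epsilon_Q)$, Lemma 6(c,d) gives

$$[W_B^{(m)}]_{\mathcal F_Q}\le C\qquad\text{for all }B\subset Q,\ m<n.\tag{7}$$

The dependence assumption is used only in the next lemma.

**Lemma 8.** *Let $D$ be $Q$ or a descendant of $Q$, of level $i$. Put $B=\{u\in Q:u\prec D\}$ under $\mathrm{WD}_k$, and $B=Q\setminus D$ under $\mathrm{WD}'_k$. For $1\le m\le n$ and every $\mathbf s\in D^m$,*

$$\sum_{\mathbf u\in B^{n-m}}\epsilon_Q^{(n)}(\mathbf u,\mathbf s)^2\le C2^{-\gamma di}\quad\text{a.s.}$$

**Proof.** Let $\mathcal H=\mathcal F_D$ in the first case, and $\mathcal H=\sigma(X_u:u\in V_\omega\setminus D)$ in the second. Then $\mathcal F_Q\subset\mathcal H$, and $W_B$ is $\mathcal H$-measurable. Put $\theta=2^{-\gamma di/2}$ and

$$\zeta=\mathbb E[W_D\mid\mathcal H]-1=\frac{\mathbb E[e_D\mid\mathcal H]-\mathbb Ee_D}{\mathbb Ee_D}.$$

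By (1) and Lemma 4(b), every entry of $\zeta$ of order at most $k$ is $O(\delta_i^{-\alpha})=O(\theta)$. For $i<j_0$ this follows simply from $|X_t|\le1$.

Let $b=\mathbb E[W_B\zeta]$ and $b'=\mathbb E[W_B\zeta\mid\mathcal F_Q]$. Since $\mathbb E[W_BW_D]=1+b$, we have $W_{B\cup D}=W_BW_D/(1+b)$. Therefore

$$\mathbb E[W_{B\cup D}\mid\mathcal F_Q]=\mathbb E[W_B\mid\mathcal F_Q]+\frac{b'-b\,\mathbb E[W_B\mid\mathcal F_Q]}{1+b}.$$

The entries $\epsilon_Q^{(n)}(\mathbf u,\mathbf s)$ are entries of the left side. The first term on the right involves no site of $D$, so it does not contribute to them.

Every nonzero entry of $b$ or $b'$ has at least one index in $D$. Fix these indices, and regard the entries of order at most $n$ as arrays in the remaining indices. There are at most $n-1$ of those, all in $B$. By (7) and Lemma 6(b), these arrays have Euclidean norm $O(\theta)$. In the same way, the tensors of $\mathbb E[W_B\mid\mathcal F_Q]$ of order below $n$ have norm $O(1)$.

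Expanding $1/(1+b)$ writes $\epsilon_Q^{(n)}(\cdot,\mathbf s)$ as a sum of boundedly many tensor products of such arrays. Each product contains a factor coming from $b$ or $b'$, and $\theta\le1$. The claim follows. ∎

**Lemma 9.** *The first bound in (6) holds in order $n$.*

**Proof.** Let $\mathbf t\in Q^n$. At each level $i\le j$, partition the slots $[n]$ according to the level-$i$ cell containing the corresponding site. Call the blocks of these partitions *clusters*. For a cluster $a$, let $j(a)$ be the highest level at which it is a block. In particular $j([n])=j$.

The clusters form a tree under inclusion, and the children of a cluster share the same value of $j(\cdot)$. Put $\Sigma(a)=0$ for minimal clusters. For a cluster $u$ with children $a_1,\dots,a_c$, put

$$\Sigma(u)=\sum_l\Sigma(a_l)+(c-1)j(a_1).$$

The *pattern* of $\mathbf t$ consists of these partitions, together with a slot that carries the $\prec$-last site. There are at most $C(j+1)^n$ patterns. Under $\mathrm{WD}'_k$, call every cluster *admissible*. Under $\mathrm{WD}_k$, call a cluster admissible if it contains the distinguished slot.

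Fix a pattern and an admissible cluster $a$. By Lemma 4(a), the sub-tuple $\mathbf t_a$ has at most $C2^{d(j+\Sigma(a))}$ possible values. Indeed, we choose one of its sites in $Q$, and then $c-1$ further sites in a cell of level $j(a_1)+1$ at each merger.

Given $\mathbf t_a$, let $D$ be the cell of level $j(a)$ containing it. All the other sites lie in the set $B$ of Lemma 8. By symmetry of the tensor, the pattern thus contributes at most

$$C\,2^{d(j+\Sigma(a)-\gamma j(a))}\tag{8}$$

to $|\epsilon_Q^{(n)}|_2^2$.

Put $y=\gamma j/F(k)$. We claim that some admissible cluster satisfies $\gamma j(a)\ge y+\Sigma(a)$. Then (8) is at most $C2^{-dj(\gamma/F(k)-1)}$, and summing over patterns proves the lemma.

Suppose instead that $\gamma j(a)<y+\Sigma(a)$ for all admissible $a$. We show, going up the tree, that

$$y+\Sigma(u)\le yF(|u|)\qquad\text{for every admissible }u.\tag{9}$$

This is clear for minimal clusters. Let $u$ have children $a_1,\dots,a_c$, with common level $i=j(a_l)$.

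*Under $\mathrm{WD}'_k$*, all children are admissible, so $\gamma i\le y\min_lF(|a_l|)$. Hence

$$y+\Sigma(u)\le y\Big(\sum_lF(|a_l|)-(c-1)+\frac{c-1}\gamma\min_lF(|a_l|)\Big)\le yF(|u|).$$

The last step applies (3) $c-1$ times and uses that $F$ is increasing.

*Under $\mathrm{WD}_k$*, let $a$ be the admissible child. Every other child satisfies $\Sigma(a_l)\le(|a_l|-1)i$, so $\Sigma(u)\le\Sigma(a)+(|u|-|a|)i$. Since $\gamma i\le y+\Sigma(a)$,

$$y+\Sigma(u)\le\big(y+\Sigma(a)\big)\Big(1+\frac{|u|-|a|}\gamma\Big)\le yF(|u|).$$

This proves (9). For $u=[n]$ it gives $\gamma j<y+\Sigma([n])\le yF(k)=\gamma j$, a contradiction. ∎

**Lemma 10.** *For $1\le m\le n$, $\ [\Delta_Q^{(m)}]_{\mathcal F_Q}\le C2^{-\kappa j}$.*

**Proof.** At level 0 the tensor has a single bounded entry, and Lemma 6(d) applies. Otherwise write $\Delta_Q=-\Lambda_Q\rho$, where $1+\rho=\prod_i\Lambda_{Q_i}/\Lambda_Q$. With $B_i=Q_1\cup\dots\cup Q_{i-1}$, we have

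$$\frac{\mathbb Ee_Q}{\prod_i\mathbb Ee_{Q_i}}=\prod_i\mathbb E[W_{B_i}W_{Q_i}]=\prod_i\big(1+\mathbb E[W_{B_i}\epsilon_{Q_i}]\big).$$

Consequently

$$1+\rho=(1+\epsilon_Q)\prod_i\frac{1+\mathbb E[W_{B_i}\epsilon_{Q_i}]}{1+\epsilon_{Q_i}}.$$

In orders at most $n$, the tensors of $\epsilon_Q$ and $\epsilon_{Q_i}$ have Euclidean norm $O(2^{-\kappa j})$, by Lemma 9 and the induction hypothesis. So do those of $\mathbb E[W_{B_i}\epsilon_{Q_i}]$, by (7) and Lemma 6(b,d), because $\epsilon_{Q_i}$ has no constant term. There are at most $3^d$ children, so the same bound holds for $\rho$.

Since $\rho$ has no constant term, $\Delta_Q^{(m)}$ is a sum of tensor products of $\Lambda_Q^{(m')}$ and $\rho^{(m-m')}$ with $m'<m$. The induction hypothesis and Lemma 6(d) conclude. ∎

**Proof of Proposition 5.** We first complete the induction. Let $\pi$ be a partition of a nonempty subset of $[n]$, and let $\mathbf j=(j_I)_{I\in\pi}$ be levels not exceeding that of $Q$. Define

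$$Y_Q(\pi,\mathbf j)=\sum_{(D_I)}\ \bigotimes_{I\in\pi}\Delta_{D_I}^{(I)},$$

where the $D_I\subset Q$ are pairwise disjoint cells of levels $j_I$. This tensor is centered given $\mathcal F_Q$: in each product, condition on the past of the last cell. We claim that

$$[Y_Q(\pi,\mathbf j)]_{\mathcal F_Q}\le C\prod_{I\in\pi}2^{-\kappa j_I}.\tag{10}$$

We argue by induction on the number of blocks of $\pi$, for all cells $Q$ at once. For one block, (10) follows from Lemma 10 and Lemma 7 with $q=1$.

For several blocks, let $j^*=\max_Ij_I$, and group the blocks according to the cell of level $j^*$ that contains $D_I$. A block with $j_I=j^*$ is alone in its group, so there are at least two groups. For each of the boundedly many groupings $\pi_1,\dots,\pi_q$, the corresponding part of $Y_Q(\pi,\mathbf j)$ is

$$\sum_{P_1,\dots,P_q\ \rm distinct}\ \bigotimes_{l}Y_{P_l}(\pi_l,\mathbf j|_{\pi_l}),$$

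where the $P_l$ are cells of level $j^*$ in $Q$. Each $\pi_l$ has fewer blocks than $\pi$, so Lemma 7 gives (10).

By (5) and the product rule, $\Lambda_Q^{(n)}$ is the sum of the $Y_Q(\pi,\mathbf j)$ over all partitions $\pi$ of $[n]$ and all $\mathbf j$. The bounds (10) are summable in $\mathbf j$. This proves the second bound in (6) and closes the induction.

Finally, take $Q=V_\omega$. Its past is trivial, so $\Lambda_Q^{(k)}=W^{(k)}_\omega$. The proposition follows from (6) and Lemma 6(e). ∎

## 5. Proof of optimality

Put $\gamma=2\alpha/d$. For each large $R$ we construct random signs on a finite cube, called a *block*, with two properties.

**(A)** Inequality (1) holds for products over all sets $T$ of sites of the block, with a constant independent of $R$ and $T$.

**(B)** There is a sum $P$ of $\mathcal N$ distinct square-free monomials of degree $k$ such that $\mathbb EP^2/\mathcal N\to\infty$ as $R\to\infty$. Moreover, all nonempty sub-products of these monomials have mean zero.

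By (2), each monomial in (B) equals its Wick product. Thus $P=\langle a,W^{(k)}\rangle$ with $|a|_2^2=\mathcal N$.

Place independent blocks with $R=2^n$, for all large $n$, in disjoint cubes, and put independent uniform signs elsewhere. Repeated sites cancel in a product of signs, and conditional expectations factor over blocks. Hence (A) gives (1) for tuples of every length $m$, with constant $Cm$. It therefore suffices to construct the blocks. Below, $\asymp$ denotes equality up to factors independent of $R$.

### 5.1. One-sided conditioning

Let $q=1+1/\gamma$. The hypothesis $\gamma<\gamma_k$ means $q^{k-1}>\gamma$. Put $\rho_0=1$, and choose powers of two $\rho_i\ge2\rho_{i-1}$ with $\rho_i^d\asymp R^{q^{i-1}/\gamma}$ for $1\le i\le k$. With $\beta=R^{-1/2}$,

$$\beta\prod_{1\le l<i}\rho_l^{-d/2}\asymp R^{-q^{i-1}/2}\asymp\rho_i^{-\alpha}.\tag{11}$$

A cube of order 0 is a single site, called a *receiver*. A cube $Q$ of order $i\ge1$ has side $\rho_i$. Its upper corner of side $\rho_i/2$ is tiled by cubes of order $i-1$. In its lower corner of side $\rho_i/2$ we select an odd number $m_i\asymp\rho_i^d$ of *sources*, and we let $U(Q)$ be their majority sign. The block is a cube of order $k$.

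All sites other than receivers carry independent uniform signs. Given these, the receivers are independent signs. The receiver $t$ has mean $\beta\prod_{i=1}^kU(Q_i(t))$, where $Q_i(t)$ is the cube of order $i$ containing it.

We use the standard facts that majority on $m$ signs has mean zero, that its Fourier–Walsh coefficients are at most $m^{-1/2}$ in absolute value, and that those of degree one are $\asymp m^{-1/2}$.

*Proof of (A).* The $\sigma$-algebra $\mathcal M_{T,r}$ is generated by the sites outside an upper orthant $O\supset T$. Every receiver outside $O$ has all its sources outside $O$. Given $\mathcal M_{T,r}$, the non-receivers in $O$ are therefore still independent and uniform.

If $T$ contains a site that is neither a source nor a receiver, the conditional expectation of $X_T$ vanishes. Otherwise, let $n(Q)$ be the number of receivers of $T$ in $Q$, and let $T_Q$ be the set of sources of $Q$ in $T$. The conditional expectation is $\beta$ to the power of the number of receivers in $T$, times

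$$\prod_Q\mathbb E\big[X_{T_Q}U(Q)^{n(Q)}\mid\mathcal M_{T,r}\big].$$

A factor is deterministic if $n(Q)$ is even. It is also deterministic if $n(Q)$ is odd and $Q$ has side at most $r$, since then $Q\subset O$. In that case the factor is a Fourier–Walsh coefficient of majority.

So the conditional expectation is deterministic unless some cube with odd $n(Q)$ has side $\rho_i>r$. Take such a cube with $i$ minimal. It contains nested cubes of orders $i-1,\dots,1$, each with an odd count and with side at most $r$. By (11), the conditional expectation, and hence also the mean, is $O(\rho_i^{-\alpha})=O(r^{-\alpha})$.

*Proof of (B).* Let $P$ be the sum of the monomials $X_tX_{s_1}\cdots X_{s_{k-1}}$, where $t$ is a receiver and $s_l$ is a source of $Q_l(t)$. Then $\mathcal N\asymp\prod_{i=1}^k\rho_i^d$.

Sub-products without $t$ are centered. Those containing $t$ are centered too, because of the independent majority sign $U_*$ of the whole block. Moreover,

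$$|\mathbb E[P\mid U_*]|\asymp\beta\rho_k^d\prod_{l=1}^{k-1}\rho_l^{d/2}.$$

Hence $\mathbb EP^2/\mathcal N\ge c\beta^2\rho_k^d\asymp R^{q^{k-1}/\gamma-1}\to\infty$. ∎

### 5.2. Two-sided conditioning

Write $F=F'_\gamma$, so that $F(k)>\gamma$. If $k\ge2$, we may increase $\alpha$ and assume also that $F(k-1)<\gamma$.

*The tree.* Let $s(n)$ be the largest maximizer in (3), with $s(1)=0$. We claim that $s(n-s(n))\le s(n)$. Indeed, put $b=s(n)$, $a_2=s(n-b)$ and $a_1=n-b-a_2\ge a_2$, and suppose $a_2>b$. By (3), the split $(a_1,a_2+b)$ has value at least

$$F(a_1)+F(a_2)+F(b)-2+\frac{F(b)+F(a_2)}\gamma=F(n).$$

Both of its parts exceed $b$, which contradicts the choice of $b$.

Build a binary tree with $k$ leaves, in which a node $u$ with $|u|$ leaves has children with $s(|u|)$ and $|u|-s(|u|)$ leaves. Call the root $o$. Put $x_u=F(s(|u|))/\gamma$ at internal nodes, $x_u=0$ at leaves, and $x_*=F(k)/\gamma$. By the claim, $x_u$ is nondecreasing towards the root, and $x_o<1<x_*$.

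Choose side lengths $\ell_u$ that are powers of two, equal 1 at the leaves, at least double from child to parent, and satisfy $n_u:=\ell_u^d\asymp R^{x_u}$. Choose likewise a power of two $\ell_*>\ell_o$ with $n_*:=\ell_*^d\asymp R^{x_*}$.

*The block.* For $y\in[-1,1]^m$, put

$$\sigma(y)=\tfrac12\operatorname{Im}\prod_{l=1}^m\big(1+\mathrm i\,y_l/\sqrt m\big).$$

This polynomial is multi-affine and odd, with $|\sigma|\le1$ and $|\partial_l\sigma|\le m^{-1/2}$. Its coefficients are at most $m^{-1/2}$ in absolute value, and the linear ones equal $\frac12m^{-1/2}$.

We attach a polynomial $Y_u$ to each cube of type $u$. A cube of leaf type is a site, and $Y_u$ is its sign. If $u$ has children $a,b$, tile one half of a cube of side $\ell_u$ by $m_a=n_u/(2n_a)$ cubes of type $a$, and the other half by $m_b=n_u/(2n_b)$ cubes of type $b$. Set

$$Y_u=\sigma(Y_{a,1},\dots,Y_{a,m_a})\,\sigma(Y_{b,1},\dots,Y_{b,m_b}).$$

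Define $N_u=1$ at leaves and $N_u=m_aN_am_bN_b$ otherwise. By induction and (3), the following hold.

- $N_u\asymp n_uR^{F(|u|)-1}$.
- All coefficients of $Y_u$ are at most $N_u^{-1/2}$ in absolute value.
- $Y_u$ has no monomial of degree below $|u|$. It has exactly $N_u$ monomials of degree $|u|$, each with coefficient $4^{1-|u|}N_u^{-1/2}$.

The block is a cube of side $\ell_*$ tiled by cubes of type $o$. Let $\xi$ be a uniform sign and $\beta=(n_o/R)^{1/2}$, which is at most $1/2$ for large $R$. Given $\xi$, the cubes of type $o$ are independent, each with density $1+\xi\beta Y_o$ with respect to uniform signs.

*Proof of (A).* If $r>\ell_*$, then $\mathcal M'_{T,r}$ involves no site of the block, and there is nothing to prove. Otherwise take $t\in T$. Let $Q$ be the largest cube of the hierarchy below the block that contains $t$ and has side at most $r$, and let $a$ be its type. No site of $Q$ enters $\mathcal M'_{T,r}$.

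In the cube of type $o$ containing $Q$, write $Y_o=A+BY_a$, where $A$ and $B$ do not depend on the signs in $Q$. We have $|A|\le1$, and $|B|\le C(n_a/n_o)^{1/2}$ by the chain rule. Given $\xi$ and all signs outside $Q$, the conditional mean of $X_T$ is thus at most

$$2\beta|B|N_a^{-1/2}\le CR^{-F(|a|)/2}$$

in absolute value.

The next cube above $Q$, which may be the block, has side at least $r$. Its volume is $O(R^{F(|a|)/\gamma})$, by the definition of the $x_u$ and $x_*$. Hence $R^{-F(|a|)/2}\le Cr^{-\alpha}$. The same bound follows for $\mathbb E[X_T\mid\mathcal M'_{T,r}]$ and for $\mathbb EX_T$.

*Proof of (B).* Let $P$ be the sum, over all cubes of type $o$, of the monomials of degree $k$ appearing in $Y_o$, each taken with coefficient 1. Then $\mathcal N=(n_*/n_o)N_o$.

Each nonempty sub-product has a conditional mean proportional to $\xi$, and so is centered. Finally, $\mathbb E[P\mid\xi]=\xi\beta4^{1-k}N_o^{-1/2}\mathcal N$, which gives

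$$\mathbb EP^2/\mathcal N\ge c\,\beta^2n_*/n_o\asymp R^{x_*-1}\to\infty.$$

This completes the proof of Theorem 3. ∎

**Remark 3.** Tile $\mathbb Z^d$ by independent blocks from Section 5.2 with $R=2^n$, where $n$ is random with probabilities $\asymp n^{-2}$, and shift the tiling uniformly. The resulting field is stationary, though not ergodic. Given $n$ and the shift, every product of between 1 and $k$ distinct signs has mean zero. Hence the mixture still satisfies $\mathrm{WD}'_k(\alpha)$.

For a given $R=2^n$, sum $X_{\mathbf t}$ over all tuples of distinct sites in a fixed cube of side $2\ell_*$, indexed by the leaves, such that sites below a common node $u$ are within distance $\ell_u$. There are $O(\mathcal N)$ such tuples. When this value of $n$ is drawn, the cube contains a whole block. The signs $\xi$ of the blocks are independent, and all coefficients of degree $k$ are positive. The second moment of the sum is therefore at least $cn^{-2}R^{x_*-1}\mathcal N$, and the variance bound fails for this stationary field as well.

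## References

Adamczak, R. (2015). A note on the Hanson–Wright inequality for random vectors with dependencies. *Electron. Commun. Probab.* 20.

Adamczak, R., Kotowski, M., Polaczyk, B. and Strzelecki, M. (2019). A note on concentration for polynomials in the Ising model. *Electron. J. Probab.* 24.

Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* 162, 531–586.

Blanchard, G., Carpentier, A. and Zadorozhnyi, O. (2023). Moment inequalities for sums of weakly dependent random fields. arXiv preprint.

Borisov, I. S. and Volodko, N. V. (2009). Exponential inequalities for the distributions of canonical U- and V-statistics of dependent observations. *Siberian Adv. Math.* 19, 1–12.

Dedecker, J. (2001). Exponential inequalities and functional central limit theorems for random fields. *ESAIM Probab. Stat.* 5, 77–104.

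Dedecker, J., Doukhan, P., Lang, G., León, J. R., Louhichi, S. and Prieur, C. (2007). *Weak Dependence: With Examples and Applications.* Springer.

de la Peña, V. H. and Giné, E. (1999). *Decoupling: From Dependence to Independence.* Springer.

Doukhan, P. (1994). *Mixing: Properties and Examples.* Springer.

Giraitis, L. and Surgailis, D. (1986). Multivariate Appell polynomials and the central limit theorem. In *Dependence in Probability and Statistics.* Birkhäuser.

Götze, F., Sambale, H. and Sinulis, A. (2019). Higher order concentration for functions of weakly dependent random variables. *Electron. J. Probab.* 24.

Han, F. (2018). An exponential inequality for U-statistics under mixing conditions. *J. Theoret. Probab.* 31.

Hanson, D. L. and Wright, F. T. (1971). A bound on tail probabilities for quadratic forms in independent random variables. *Ann. Math. Statist.* 42, 1079–1083.

Hytönen, T. (2012). The sharp weighted bound for general Calderón–Zygmund operators. *Ann. of Math.* 175, 1473–1506.

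Kwapień, S. and Woyczyński, W. A. (1992). *Random Series and Stochastic Integrals: Single and Multiple.* Birkhäuser.

Latała, R. (2006). Estimates of moments and tails of Gaussian chaoses. *Ann. Probab.* 34, 2315–2331.

Peligrad, M., Utev, S. and Wu, W. B. (2007). A maximal $L_p$-inequality for stationary sequences and its applications. *Proc. Amer. Math. Soc.* 135, 541–550.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18.

Shen, Y., Han, F. and Witten, D. (2020). Exponential inequalities for dependent V-statistics via random Fourier features. *Electron. J. Probab.* 25.

van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.

Xiao, H. and Wu, W. B. (2012). Covariance matrix estimation for stationary time series. *Ann. Statist.* 40, 466–493.

Yaskov, P. (2015). Variance inequalities for quadratic forms with applications. arXiv:1511.02723.
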